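# The possible limits of multivariate tails in every direction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Condition a random vector in $\mathbb R^m$ to lie in a halfspace of small probability, and normalise it by an affine map. Suppose that a non-degenerate limit law arises which does not depend on the direction of the halfspace. Balkema and Embrechts found a one-parameter family of such limits, the multivariate generalised Pareto laws, and left open whether there are others. We prove that there are none, in any dimension, without assuming densities or moments. We then solve the corresponding problem for log-probability ratios, the scale of de Valk's tail large deviation principle (LDP), for unimodal densities. The rate function must belong to a one-parameter family which extends the univariate generalised Weibull limits.

**Mathematics Subject Classification (2010):** 60G70, 60F05, 60F10, 62G32

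## 1 Introduction

To estimate the probability of an event containing few or no observations, one assumes a limit relation for the tail. In many applications the event is that a combination of loads or losses exceeds a high level, and the relevant combination is not known in advance. This article determines the limits which can hold for all linear combinations at once.

De Valk (2016b) distinguishes limits of probability ratios from limits of log-probability ratios. If $Y$ is the random vector of interest, transformed to standard exponential marginals, these take the forms
$$
tP(e^{Y}\in tA)\to\nu(A)\qquad\text{and}\qquad y^{-1}\log P(Y\in yA)\to-\inf I(A) \tag{1.1}
$$
for suitable sets $A$. The second relation is the tail LDP. It is closely related to the geometric approach to extremes (Nolde and Wadsworth 2022; Wadsworth and Campbell 2024; Papastathopoulos and Wadsworth 2026).

Both relations depend on a choice of coordinates, and both contain an infinite-dimensional unknown, $\nu$ or $I$. The same is true of the models of Ledford and Tawn (1996) and Heffernan and Tawn (2004). In the univariate theory, by contrast, the limit is fixed by one real number.

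Balkema and Embrechts (2007) developed a coordinate-free theory for probability ratios. They condition on a remote halfspace, allow any affine normalisation, and require a single limit for all directions. They obtained a family of limits indexed by one number and studied its domains of attraction. For spherically symmetric samples, related limits go back to Eddy and Gale (1981). Balkema and Embrechts also introduced the extension of a limit law to an infinite measure with a large symmetry group, and studied such measures in low dimensions. They left open whether their list of limit laws is complete. To our knowledge, this question has remained open in general dimension.

Theorem 1 shows that the list is complete. It is therefore the coordinate-free multivariate counterpart of the theorem of Balkema and de Haan (1974) and Pickands (1975). Theorem 2 gives the analogous classification on the scale of the tail LDP.

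The new ingredient is a use of compactness. The normalisations for halfspaces of about the same probability form a bounded set. A mass-preserving symmetry of the limit can be applied to them, approximately, as often as we like. Such a symmetry can therefore have no expanding direction. Convexity then leaves only spheres and paraboloids.

Section 2 recalls the univariate case. Sections 3 and 4 state the two theorems, Section 5 gives examples, and Section 6 discusses the results. Proofs and lemmas are in Section 7.

We use the following notation. Points of $\mathbb R^m$ are written $w=(u,v)$ with $u\in\mathbb R^{m-1}$, and $H_0:=\{v\ge0\}$. Halfspaces are closed, and they form a manifold $S^{m-1}\times\mathbb R$. The group of invertible affine maps is $\mathbb A$. For $a\in\mathbb A$, its linear part is $\dot a$, and $a\mu$ is the image of the measure $\mu$. The restriction of $\mu$ to $A$ is $\mu|_A$, and $\|\mu-\mu'\|:=\sup_A|\mu(A)-\mu'(A)|$. The interior and closure of $A$ are $A^o$ and $\bar A$. A slab is the region between two parallel hyperplanes.

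## 2 Introducing the problem: the univariate case

Let $h_\gamma(\lambda):=(\lambda^\gamma-1)/\gamma$, read as $\log\lambda$ for $\gamma=0$. For a real random variable $X$ and a scale function $s>0$, the generalised Pareto (GP) limit is
$$
\frac{P(X>t+xs(t))}{P(X>t)}\to\frac1{h_\gamma^{-1}(x)}, \tag{2.1}
$$
as $t$ increases to the upper endpoint of $X$. The generalised Weibull (GW) limit of de Valk (2016a) is
$$
\frac{\log P(X>t+xs(t))}{\log P(X>t)}\to h_\theta^{-1}(x). \tag{2.2}
$$
We will need one classical fact: if (2.1) holds with $\gamma>0$, then the endpoint is infinite and $s(t)/t\to\gamma$ (de Haan and Ferreira 2006, Section 1.2).

The same functions appear in (2.1) and (2.2) for a simple reason. The limit must reproduce itself when the threshold is raised, and the line has few one-parameter groups of affine maps.

In higher dimensions, self-reproduction is not enough. Lebesgue measure on an orthant looks the same in every halfspace which cuts off a bounded corner. Yet it will turn out not to be a limit. To exclude such measures, we must use all directions together.

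## 3 Limits of probability ratios in every direction

Let $X$ be a random vector in $\mathbb R^m$, $m\ge2$. As the analogue of having no atom at an endpoint, assume that for every halfspace $H$,
$$
P(X\in H^o)=0\quad\Longrightarrow\quad P(X\in H)=0. \tag{3.1}
$$
This holds, for example, if $X$ has a density.

Suppose that for every halfspace $H$ with $P(X\in H)>0$ there is an $a_H\in\mathbb A$ with $a_H(H_0)=H$ such that
$$
P\big(a_H^{-1}(X)\in\cdot\;\big|\;X\in H\big)\to\sigma\quad\text{weakly, as }P(X\in H)\downarrow0. \tag{3.2}
$$
Convergence is required along every sequence of halfspaces whose probabilities are positive and tend to zero. No regularity of $H\mapsto a_H$ is assumed.

For $\gamma>-2/(m-1)$, let $\sigma_\gamma$ be the probability measure on $H_0$ with density proportional to
$$
f_\gamma(u,v):=\begin{cases}
\big((1+\gamma v)^2+\gamma|u|^2\big)^{-(m+1/\gamma)/2}&\text{if }\gamma>0,\\[2pt]
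\exp(-v-|u|^2/2)&\text{if }\gamma=0,\\[2pt]
\big(1+\gamma(v+|u|^2/2)\big)^{-1/\gamma-(m+1)/2}&\text{if }\gamma<0.
\end{cases} \tag{3.3}
$$
In the last case, $f_\gamma$ is zero where the bracket is not positive. For $\gamma=-2/(m-1)$, let $\sigma_\gamma$ be the law of $(U,(m-1-|U|^2)/2)$, with $U$ uniform on the ball $|u|^2\le m-1$. Up to parametrisation, these are the laws of Balkema and Embrechts (2007). Under $\sigma_\gamma$, the coordinate $v$ has the GP distribution with index $\gamma$.

**Theorem 1.** *Let $X$ satisfy (3.1) and (3.2), with $\sigma$ a probability measure which is not concentrated on a hyperplane. Then there are a unique $\gamma\ge-2/(m-1)$ and a map $b\in\mathbb A$ with $b(H_0)=H_0$ such that $\sigma=b\sigma_\gamma$. Conversely, every $\sigma_\gamma$ occurs as a limit.*

The proof is in Subsection 7.1. The converse is known; see Example 1.

**Remark 1.** Suppose that one linear combination of the components of $X$ is in the Gumbel domain of attraction. Then $\gamma=0$. In suitable coordinates, the limit therefore consists of an exponential excess and an independent Gaussian residual. Gaussian residuals are a common working assumption in conditional extreme value analysis. Under (3.2), they are the only possibility.

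## 4 A connection to the tail LDP

We now turn to log-probability ratios, using the density formulation customary in the geometric approach (Nolde and Wadsworth 2022). Let $X$ have density $e^{-\Lambda}$, where $\Lambda:\mathbb R^m\to(-\infty,\infty]$ is continuous and has compact convex sublevel sets. Put $y_H:=\inf\Lambda(H)$.

Suppose that for every halfspace $H$ with $y_H<\infty$ there is an $a_H\in\mathbb A$ with $a_H(H_0)=H$ such that
$$
\Lambda(a_Hw)/y_H\to I(w)\quad\text{as }y_H\to\infty. \tag{4.1}
$$
The convergence is to be uniform on compact subsets of $H_0$, with respect to a metric on $[-\infty,\infty]$. We assume that $I:H_0\to[1,\infty]$ has compact sublevel sets and minimum $1$.

Define
$$
I_\theta(u,v):=\begin{cases}
\big((1+\theta v)^2+\theta|u|^2\big)^{1/(2\theta)}&\text{if }\theta>0,\\[2pt]
h_\theta^{-1}(v+|u|^2/2)&\text{if }\theta\le0,
\end{cases} \tag{4.2}
$$
with $h_\theta^{-1}(x):=\infty$ if $1+\theta x\le0$. On the axis $u=0$, this is the GW limit in (2.2).

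**Theorem 2.** *Under these assumptions, the following hold.*

*(a) As $y_H\to\infty$, we have $-\log P(X\in H)\sim y_H$. For every Borel set $A\subset H_0$, with interior taken relative to $H_0$,*
$$
-\inf I(A^o)\le\liminf\frac{\log P(X\in a_HA)}{y_H}\le\limsup\frac{\log P(X\in a_HA)}{y_H}\le-\inf I(\bar A). \tag{4.3}
$$

*(b) There are $\theta\in\mathbb R$ and $b\in\mathbb A$ with $b(H_0)=H_0$ such that $I=I_\theta\circ b$. Every $I_\theta$ occurs.*

The proof is in Subsection 7.2. It applies Theorem 1 to an auxiliary density which is a negative power of $\Lambda$.

## 5 Examples

The distributions in the first two examples are spherically symmetric, so it suffices to consider $H=\{x_m\ge r\}$. For distributions on the unit ball, put $\delta:=1-r$. The limits follow by substitution.

**Example 1.** All the laws $\sigma_\gamma$ occur in (3.2).

| $\gamma$ | density of $X$, up to a constant | $a_H(u,v)$ |
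|---|---|---|
| $\gamma>0$ | $(1+\lvert x\rvert^2)^{-(m+1/\gamma)/2}$ | $r(\sqrt\gamma\,u,\ 1+\gamma v)$ |
| $\gamma=0$ | $\exp(-\lvert x\rvert^2/2)$ | $(u,\ r+v/r)$ |
| $-2/(m-1)<\gamma<0$ | $(1-\lvert x\rvert^2)^{-1/\gamma-(m+1)/2}$ on the unit ball | $(\sqrt{-\gamma\delta}\,u,\ r-\gamma\delta v)$ |

For $\gamma=-2/(m-1)$, take $X$ uniform on the unit sphere and use the last normalisation.

**Example 2.** All the functions $I_\theta$ occur in (4.1).

| $\theta$ | $\Lambda(x)$, up to an additive constant | $a_H(u,v)$ |
|---|---|---|
| $\theta>0$ | $\lvert x\rvert^{1/\theta}$ | $r(\sqrt\theta\,u,\ 1+\theta v)$ |
| $\theta=0$ | $\exp\lvert x\rvert$ | $(\sqrt r\,u,\ r+v)$ |
| $\theta<0$ | $(1-\lvert x\rvert)^{1/\theta}$ on the open unit ball, $\infty$ elsewhere | $(\sqrt{-\theta\delta}\,u,\ r-\theta\delta v)$ |

The normal distribution has $\gamma=0$ and $\theta=1/2$. The two normalisations differ greatly: the second covers probabilities down to any fixed power of $P(X\in H)$.

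**Example 3.** Condition (3.1) cannot be dropped. Mix the uniform distribution on a simplex with atoms at all vertices but one. A halfspace of small positive probability contains no atom, so it cuts off a simplex at the remaining vertex. Hence (3.2) holds with $\sigma$ uniform on a simplex, which is not in the list. The same example shows that convergence in an open set of directions does not suffice.

## 6 Discussion

The theorems give a precise choice to anyone modelling a multivariate tail. If the same affine limit is to hold in every direction, then its shape is determined by one number, and the remaining local information is the finite-dimensional map $a_H$. Any richer model, such as one with a general $\nu$ or $I$ in (1.1), must allow the limit to vary with the direction, or use nonlinear normalisations.

Rigidity of the limit does not force the distribution to be elliptical. Balkema and Embrechts (2007) show that densities with quite general smooth, strictly convex level sets are attracted to $\sigma_0$.

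Three questions are not settled here. We do not characterise the domains of attraction. We do not know whether Theorem 2(b) follows from (4.3) alone, without a unimodal density. Finally, we do not study the estimation of $\gamma$, $\theta$ or $a_H$.

## 7 Proofs and lemmas

### 7.1 Proof of Theorem 1

Let $\pi$ be the law of $X$. A *frame* is a sequence $(a_n)$ in $\mathbb A$ such that $p_n:=\pi(a_nH_0)$ is positive and tends to zero, and the measures
$$
\mu_n:=p_n^{-1}\,a_n^{-1}\pi
$$
satisfy $\mu_n|_{H_0}\to\sigma$ weakly. By (3.2), $(a_{H_n})$ is a frame whenever $0<\pi(H_n)\to0$.

Let $K:=\{k\in\mathbb A:\ kH_0=H_0,\ k\sigma=\sigma\}$. This group is compact by Lemma 1. If $(a_n)$ is a frame and $k_n\in K$, then $(a_nk_n)$ is a frame.

Call $g\in\mathbb A$ *admissible* if there is a number $\chi(g)\in(0,\infty)$ such that, for every frame $(a_n)$, the sequence $(a_ng)$ is a frame and $\mu_n(gH_0)\to\chi(g)$. Let $G$ be the set of $g$ for which both $g$ and $g^{-1}$ are admissible. Then $G$ is a group and $\chi$ is a homomorphism.

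By Lemma 4, $G$ is a closed subgroup of $\mathbb A$, $\chi$ is smooth, and $g\mapsto gH_0$ is a submersion into the manifold of halfspaces. Throughout, we are free to change coordinates by a map preserving $H_0$.

**Step 1: the limit measure.** For every frame and every $g\in G$, we have $\mu_n|_{gH_0}\to\chi(g)\,g\sigma$. So on the open set $O:=\bigcup_{g\in G}gH_0^o$, the measures $\mu_n$ converge vaguely to a measure $\rho$ which does not depend on the frame. Extend $\rho$ by zero outside $O$. Then
$$
\rho(gA)=\chi(g)\rho(A),\qquad \rho(U)\le\liminf\mu_n(U), \tag{7.1}
$$
for $g\in G$, Borel sets $A$ and open sets $U$.

By Lemma 2, $\rho(H_0^o)=\sigma(H_0^o)=1$. Openness of the orbit of $H_0$ and continuity of $\chi$ give $\rho\{v>t\}\to1$ as $t\uparrow0$. Thus $\rho(\partial H_0)=0$ and $\rho|_{H_0}=\sigma$.

**Step 2: the index $\gamma$.** Regard elements of the Lie algebra of $G$ as affine vector fields. By the submersion property, one of them, $\xi$, moves $H_0$ with the velocity of the family $\{v\ge t\}$ at $t=0$. It does not change the direction of $H_0$, so its $v$-component is $1+\gamma'v$ for some $\gamma'$. Hence $g_s:=\exp(s\xi)$ maps $H_0$ onto $\{v\ge h_{\gamma'}(e^s)\}$, and $\chi(g_s)=e^{-\lambda s}$ with $\lambda\ge0$.

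If $\lambda=0$, these nested halfspaces all have mass $1$, so $g_s\sigma=\sigma$ for all $s$. Then $\{g_s\}$ is bounded by Lemma 1, whereas $h_{\gamma'}(e^s)$ is unbounded. So $\lambda>0$.

After rescaling $s$ and $v$, we may assume that $\chi(g_s)=e^{-s}$ and that the $v$-component of $\xi$ is $1+\gamma v$. Then
$$
\rho\{v\ge t\}=1/h_\gamma^{-1}(t)\qquad\text{whenever }1+\gamma t>0. \tag{7.2}
$$
In particular, $\rho$ is infinite, and $\gamma$ is the index of the GP law of $v$ under $\sigma$. This gives the uniqueness of $\gamma$.

Let $G_1$ be the identity component of $\ker\chi$, with Lie algebra $\mathfrak g_1$. It is normal in $G$ and preserves $\rho$. The Lie algebra of $G$ is $\mathfrak g_1\oplus\mathbb R\xi$, and $\xi$ fixes the direction of $H_0$. Therefore, the map taking $g\in G_1$ to the direction of $gH_0$ is a submersion into $S^{m-1}$.

**Step 3: no expansion.** We show that *for $g\in G_1$, every eigenvalue of $\dot g$ has modulus one.*

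Let
$$
\mathcal A_p:=\{a_Hk:\ p\le\pi(H)\le2p,\ k\in K\}.
$$
For small $p$, this set is nonempty: take $H$ with $\pi(H^o)\le p\le\pi(H)$ and apply Lemma 2(b).

For each small $p$, the linear parts of the elements of $\mathcal A_p$ are bounded. To see this, take $\eta$ from Lemma 1 and a ball $B$ with $\pi(B^c)<\eta p$. For $a\in\mathcal A_p$, the law of $a^{-1}(X)$ given $X\in aH_0$ is within Prokhorov distance $\eta$ of $\sigma$, if $p$ is small. This law gives mass greater than $1-\eta$ to $a^{-1}B$. So $a^{-1}B$ lies in no slab of width $\eta$, and $\|\dot a\|\le\operatorname{diam}(B)/\eta$.

Let $\mathcal V$ be an open neighbourhood of $g$ in $\mathbb A$. We claim that for all small $p$,
$$
\text{for every }a\in\mathcal A_p\text{ there is an }a'\in\mathcal A_p\text{ with }a^{-1}a'\in\mathcal V. \tag{7.3}
$$
Suppose that this fails for $a_n\in\mathcal A_{q_n}$, with $q_n\to0$. Then $(a_n)$ is a frame. Choose $s\in(0,\log\frac43)$ with $gg_{\pm s}\in\mathcal V$. Along a subsequence, either $\pi(a_nH_0)\le\frac32q_n$ for all $n$, or the reverse inequality holds for all $n$. Put $g':=gg_{-s}$ in the first case and $g':=gg_s$ in the second.

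Since $\chi(g)=1$, the halfspace $H_n':=a_ng'H_0$ eventually has probability in $[q_n,2q_n]$. Both $(a_ng')$ and $(a_{H_n'})$ are frames for these halfspaces. By Lemma 1, $(a_ng')^{-1}a_{H_n'}$ converges along a subsequence to some $k\in K$. Then $a_{H_n'}k^{-1}\in\mathcal A_{q_n}$ and $a_n^{-1}a_{H_n'}k^{-1}\to g'\in\mathcal V$. This contradiction proves (7.3).

Fix a small $p$ and iterate (7.3). We obtain $g^{(1)},g^{(2)},\ldots\in\mathcal V$ such that the products $\dot g^{(1)}\cdots\dot g^{(i)}$ are bounded. Since $\mathcal V$ is arbitrary, Lemma 5 shows that $\dot g$ has spectral radius at most one. The same applies to $g^{-1}$, which completes the step.

**Step 4: the orbit of the normal.** The group $G_1$ acts on linear functionals by $g\cdot\ell:=\ell\circ\dot g^{-1}$. Let $\ell_0:=v$ and $N:=G_1\cdot\ell_0$.

Let $E\subset\mathbb R^m$ be a minimal nonzero subspace invariant under the linear parts of $G_1$. By Step 3 and Lemma 6, these preserve an inner product on $E$. So $q(\ell):=\|\ell|_E\|$ is an invariant seminorm on functionals. The directions of $N$ fill an open set, so $q(\ell_0)\ne0$. Normalise so that $q(\ell_0)=1$. We claim that
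$$
N\text{ is the connected component of }\{q=1\}\text{ containing }\ell_0. \tag{7.4}
$$

Define an alternating form on $\mathfrak g_1$ by
$$
D(\ell)(\xi_1,\ldots,\xi_{m-1}):=\det(\ell,\ \xi_1\cdot\ell,\ldots,\xi_{m-1}\cdot\ell).
$$
It is nonzero exactly when the orbit map to the sphere of directions is a submersion at $\ell$. In that case, if $q(\ell)=1$, the orbit of $\ell$ is open in $\{q=1\}$. By Step 2, $D(\ell_0)\neq0$.

By Step 3 and connectedness, $\det\dot g=1$ on $G_1$. Hence $D$ is equivariant, with $G_1$ acting on forms through the adjoint representation. The eigenvalues of this action are products of ratios of eigenvalues of $g$, viewed as an $(m+1)\times(m+1)$ matrix. They therefore have modulus one.

By Lemma 6, $D$ is bounded away from zero on $N$. Every point of $\bar N$ thus has an open orbit in $\{q=1\}$, and this orbit must meet $N$. So $N$ is open, closed and connected, proving (7.4).

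**Step 5: the spherical case.** Suppose that $\dim E\ge2$ or $\gamma>0$. We first show that
$$
\rho\text{ is finite outside some bounded set.} \tag{7.5}
$$

If $\dim E\ge2$, then $N=\{q=1\}$. This set contains a basis of functionals together with their negatives. The corresponding $2m$ halfspaces $gH_0$ each have mass $1$, and they cover the complement of a bounded set.

If $\gamma>0$, then by (3.2), both $X_1$ and $-X_1$ satisfy (2.1). Choose $t_n\to\infty$ and, changing sign if necessary, arrange that $P(X_1\le-t_n)\le P(X_1\ge t_n)$. Use the frame $a_n:=a_{\{x_1\ge t_n\}}$. The first coordinate of $a_n(u,v)$ is $t_n+s_nv$, where $s_n/t_n\to\gamma$ by Section 2. So $a_n$ eventually maps $\{v<-3/\gamma\}$ into $\{x_1\le-t_n\}$, and (7.1) gives $\rho\{v<-3/\gamma\}\le1$.

Thus $\rho$ is finite outside a slab. It is then also finite outside the images of this slab under $m$ elements $g\in G_1$ with linearly independent $g\cdot\ell_0$. This proves (7.5) in both cases.

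Let $Z$ be the set of points all of whose neighbourhoods have infinite mass. By (7.5), and because $\rho$ is infinite, $Z$ is nonempty and compact. It is $G$-invariant, so $G$ fixes the centroid $z_0$ of its convex hull. By (7.2), $v(z_0)<0$. Since $g_s$ fixes $z_0$, we have $1+\gamma v(z_0)=0$. In particular, $\gamma>0$.

Take $z_0$ as origin for the rest of this step, so that $G$ acts linearly. By (7.2) and invariance,
$$
\rho\{\ell\ge t\}=(\gamma t)^{-1/\gamma}\qquad(\ell\in N,\ t>0).
$$
Suppose that a nonzero functional $\ell'$ vanishes on $E$. By (7.4), $\ell_0+j\ell'\in N$ for every $j$. Fatou's lemma, as $j\to\infty$, gives $\rho\{\ell'>0\}\le(\gamma t)^{-1/\gamma}$ for all $t$. So this mass is zero. The same holds for $-\ell'$, which contradicts the non-degeneracy of $\sigma$.

Hence $E=\mathbb R^m$. For a suitable inner product, $G_1$ is then a compact orthogonal group which, by (7.4), acts transitively on spheres. Averaging over $G_1$ shows that $\rho$ is rotation invariant.

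Since $g_s$ normalises $G_1$, it maps spheres about the origin to spheres. It multiplies $\ell_0$, and hence radii, by $e^{\gamma s}$. So (7.1) and (7.5) give $\rho\{|x|>r\}=Cr^{-1/\gamma}$ with $0<C<\infty$. Away from the origin, $\rho$ therefore has density proportional to $|x|^{-m-1/\gamma}$. Restricting to $H_0$ and choosing the $u$-coordinates suitably gives $\sigma=\sigma_\gamma$.

**Step 6: the parabolic case.** It remains to treat $\dim E=1$ and $\gamma\le0$. By (7.2), $O=\mathbb R^m$, so $\rho$ is finite on bounded sets.

The linear parts of the connected group $G_1$ fix $E$ pointwise. Choose coordinates such that $E$ is the $v$-axis. Every $g\in G_1$ then has the form
$$
g(u,v)=(Au+b,\ v+\langle c,u\rangle+d),\qquad\det A=1.
$$
By (7.4), $N$ consists of the functionals $\ell_z:=v+\langle z,u\rangle$, $z\in\mathbb R^{m-1}$. The action on $z$ is $g\cdot z=A^{-\top}(z-c)$, and it is transitive.

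Put $J_z:=gH_0=\{\ell_z\ge t_z\}$, where $g\in G_1$ is any element with $g\cdot0=z$. This is well defined: by (7.2), only one halfspace with the direction of $H_0$ has mass $1$.

Under $\rho|_{J_z}$, the variable $\ell_z-t_z$ has a GP law with index $\gamma\le0$, so it is integrable. Hence the positive part of every $\ell_z$ is $\sigma$-integrable. As $v\ge0$ on $H_0$, it follows that $\sigma$ has a finite mean.

Let $\bar w(z)=(\bar u(z),\bar v(z))$ be the mean of $\rho|_{J_z}$. It satisfies $\bar w(g\cdot z)=g\bar w(z)$, so it is smooth in $z$. Put $\psi(z):=\ell_z(\bar w(z))$. The following convexity argument is familiar from zonoid regions (Koshevoy and Mosler 1997). Since $J_z$ and $J_{z'}$ have equal mass,
$$
\psi(z)-\ell_z(\bar w(z'))=\int_{J_z\triangle J_{z'}}|\ell_z-t_z|\,d\rho\ \ge0. \tag{7.6}
$$
Equality holds only if $\rho(J_z\triangle J_{z'})=0$. So $\psi$ is a maximum of affine functions, hence convex, and $\nabla\psi=\bar u$. Differentiating $\bar u(g\cdot z)=A\bar u(z)+b$ gives
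$$
\nabla^2\psi(g\cdot z)=A\,\nabla^2\psi(z)\,A^\top. \tag{7.7}
$$
The Hessian therefore has constant rank and constant determinant.

To see that the rank is full, consider the convex set $\Theta:=\{z:\nabla\psi(z)=\nabla\psi(0)\}$. For $z\in\Theta$, the left-hand sides of (7.6) for the pairs $(z,0)$ and $(0,z)$ add up to $\langle z,\bar u(z)-\bar u(0)\rangle=0$. Hence $\rho(J_z\triangle H_0)=0$, and every $g\in G_1$ with $g\cdot0=z$ preserves $\sigma$.

By Lemma 1, $\Theta$ thus lies in one orbit of a bounded group of affine maps. Such an orbit lies on a sphere for a suitable Euclidean metric, so the convex set $\Theta$ is a single point. By the constant rank theorem, $\nabla^2\psi$ has full rank.

We now use the theorem of Jörgens (1954), Calabi (1958) and Pogorelov (1972): *a smooth convex function on a Euclidean space whose Hessian has constant positive determinant is a quadratic polynomial.* After an affine change of $u$, we may therefore assume that $\bar u(z)=z$. Then $\bar v(z)=\text{const}-|z|^2/2$.

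So $G_1$ preserves a level set of $S:=v+|u|^2/2$. As it commutes with translations along the $v$-axis, it preserves $S$ itself. By (7.7), it acts on $u$ by isometries, and this action is transitive.

A locally finite measure on $\mathbb R^{m-1}$ which gives equal mass to balls of equal radius is a multiple of Lebesgue measure, as convolution with small balls shows. Thus, in the coordinates $(u,S)$, we have $\rho=du\otimes\tau(dS)$ for some measure $\tau$. With $\beta:=(m-1)/2$,
$$
\rho\{v\ge t\}=C\int(S-t)_+^{\beta}\,\tau(dS). \tag{7.8}
$$

If $\gamma=0$, the left-hand side is $e^{-t}$. Take an integer $j>\beta$, multiply by $(t-r)_+^{j-\beta-1}$ and integrate over $t$. This gives $\int(S-r)_+^j\,\tau(dS)=C'e^{-r}$. Differentiating $j+1$ times in the sense of distributions shows that $\tau(dS)$ is proportional to $e^{-S}dS$. So $\sigma=\sigma_0$.

If $\gamma<0$, put $\alpha:=-1/\gamma$. The left-hand side of (7.8) is $(1-t/\alpha)_+^\alpha$, so $\tau$ is concentrated on $(-\infty,\alpha]$. Multiply by $e^{r(t-\alpha)}$ and integrate over $t$ to obtain
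$$
\int e^{-r(\alpha-S)}\,\tau(dS)=C'r^{\beta-\alpha}\qquad(r>0).
$$
The left-hand side is nonincreasing in $r$. Hence $\alpha\ge\beta$, that is, $\gamma\ge-2/(m-1)$. By uniqueness of Laplace transforms, $\tau$ is a point mass at $\alpha$ if $\alpha=\beta$. Otherwise, it has density proportional to $(\alpha-S)^{\alpha-\beta-1}$ on $(-\infty,\alpha)$. In both cases, $\sigma=\sigma_\gamma$. ∎

### 7.2 Proof of Theorem 2

The function $I$ is continuous, being a locally uniform limit of continuous functions. Consequently $\varphi(\lambda):=\max\{v:I(u,v)\le\lambda\}$ is strictly increasing on $[1,\infty)$.

Let $D_y:=\{\Lambda\le y\}$ and $C_H(\lambda):=a_H^{-1}(H\cap D_{\lambda y_H})$. For fixed $1<\lambda_1<\lambda<\lambda_2$ and large $y_H$,
$$
\{I\le\lambda_1\}\subset C_H(\lambda)\subset\{I\le\lambda_2\}. \tag{7.9}
$$
Indeed, $C_H(\lambda)$ is convex, contains a minimiser of $I$, and misses a fixed large sphere. So it lies inside that sphere, where (4.1) applies uniformly.

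**A volume bound.** Given $H$ with $y_H=y$, let $H'\subset H$ be the parallel halfspace whose boundary supports $D_{2y}$. By continuity of $\Lambda$, $y_{H'}=2y$. Put $V(H):=|\det\dot a_H|$, and let $s(H)$ be the distance between the hyperplanes $a_H\{v=0\}$ and $a_H\{v=1\}$.

Consider the body $H'\cap D_{4y}$. By (7.9), its image under $a_{H'}^{-1}$ lies between $\{I\le\frac32\}$ and $\{I\le3\}$. Its image under $a_H^{-1}$ lies between $\{I\le\frac72,\ v\ge\varphi(\frac52)\}$ and $\{I\le5\}$. All four sets are bounded and have interior points. Comparing volumes and heights, we find constants $C>1$ and $y_0\ge1$ such that
$$
V(H')/V(H)\in[C^{-1},C],\qquad s(H')/s(H)\in[C^{-1},C]\qquad(y_H\ge y_0). \tag{7.10}
$$

Define $H^0:=H$ and $H^{j+1}:=(H^j)'$. By (7.9), the distance between $\partial H^j$ and $\partial H^{j+1}$ lies between $\varphi(\frac32)s(H^j)$ and $\varphi(\frac52)s(H^j)$. By (7.10), the heights of the two caps $H\cap D_{2^{j+1}y}$ and $H^j\cap D_{2^{j+1}y}$ therefore have ratio at most $C_1^{j+1}$, for a constant $C_1$.

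Shrinking the first cap about a highest point, by the ratio of the heights, maps it into the second. The second has volume at most a constant times $V(H^j)\le C^jV(H)$. Hence, for a constant $C_2$,
$$
\operatorname{vol}C_H(\lambda)\le C_2\lambda^{C_2}\qquad(\lambda\ge1,\ y_H\ge y_0). \tag{7.11}
$$

By continuity and compactness, for every $y$ there is an $r>0$ such that the $r$-neighbourhood of $D_y$ lies in $D_{y+1}$, and $r$ can be chosen uniformly for bounded $y$. It follows that
$$
\inf\{\operatorname{vol}(H\cap D_{y_H+1}):\ y_H\le y\}>0. \tag{7.12}
$$

**Proof of (a).** For $y_H\in[y_0,2y_0]$, (7.9) shows that $V(H)$ is comparable to $\operatorname{vol}(H\cap D_{2y_H})$. By (7.12), it is thus bounded above and below. For larger $y_H$, the halfspace $H'$ is reached from one with level in $[y_0,2y_0]$ by $O(\log y_H)$ doublings. So (7.10) gives $\log V(H)=O(\log y_H)$.

Now
$$
P(X\in a_HA)=V(H)\int_Ae^{-\Lambda(a_Hw)}\,dw .
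$$
The lower bound in (4.3) follows by integrating over a small neighbourhood of a point of $A^o$ at which $I$ is finite.

For the upper bound, take $\lambda=1$ or $1<\lambda<\inf I(\bar A)$. By (7.9), eventually $\Lambda(a_Hw)\ge\lambda y_H$ on $A$. By (7.11), the integral is then at most
$$
\sum_{j\ge0}e^{-(\lambda+j)y_H}\,C_2(\lambda+j+1)^{C_2}=O(e^{-\lambda y_H}).
$$
This proves (4.3). Taking $A=H_0$ gives $-\log P(X\in H)\sim y_H$.

**Proof of (b).** Fix $M>C_2+1$. By (7.11), the function $\max(\Lambda,1)^{-M}$ is integrable over every halfspace with $y_H\ge y_0$. Finitely many of these cover the complement of a bounded set. So this function is proportional to the density of a random vector $X'$, which satisfies (3.1).

By (7.12), $P(X'\in H)\downarrow0$ implies $y_H\to\infty$. Given $X'\in H$, the density of $a_H^{-1}(X')$ is proportional to $(\Lambda(a_Hw)/y_H)^{-M}$. These functions are bounded by $1$ and converge pointwise to $I^{-M}$. By (7.11), their integrals outside $C_H(\lambda)$ are $O(\lambda^{C_2-M})$, uniformly in $H$. With (7.9), this gives convergence in $L^1$.

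So $X'$ satisfies (3.2), and the limit has density proportional to $I^{-M}$. By Theorem 1, after a change of coordinates this limit is some $\sigma_\gamma$. Its density is continuous on $H_0$, which forces $\gamma>-2/(m+1)$. Both $I^{-M}$ and $f_\gamma$ have maximum $1$, so $I=f_\gamma^{-1/M}$.

After rescaling $u$ and $v$, this equals $I_\theta$, where
$$
\theta=\begin{cases}M/(m+1/\gamma)&\text{if }\gamma>0,\\ 0&\text{if }\gamma=0,\\ M/\big((m+1)/2+1/\gamma\big)&\text{if }\gamma<0.\end{cases}
$$
Example 2 shows that every $\theta$ occurs. ∎

### 7.3 Lemmas

Lemmas 1–4 use the assumptions of Theorem 1 and the definitions at the start of Subsection 7.1. The first is a version of the convergence of types theorem.

**Lemma 1.** *There is an $\eta\in(0,\frac12)$ with the following properties.*

*(a) Every probability measure within Prokhorov distance $\eta$ of $\sigma$ gives mass at most $1-\eta$ to every slab of width $\eta$.*

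*(b) Let probability measures $\sigma_n$ and $\sigma_n'$ converge weakly to $\sigma$. If $b_n\in\mathbb A$ and $\limsup\|\sigma_n-b_n\sigma_n'\|<\eta/2$, then $(b_n)$ is relatively compact in $\mathbb A$.*

*In particular, the group of affine maps preserving $\sigma$ is compact.*

*Proof.* If (a) failed for every $\eta$, there would be measures $\sigma_n\to\sigma$ and slabs of vanishing width whose masses tend to $1$. By tightness, a subsequence of the slabs would converge to a hyperplane of $\sigma$-mass $1$. This is excluded.

For (b), take a ball $B$ to which all $\sigma_n$ and $\sigma_n'$ give mass greater than $1-\eta/2$. Eventually $\sigma_n(b_nB)>1-\eta$ and $\sigma_n'(b_n^{-1}B)>1-\eta$. By (a), neither ellipsoid lies in a slab of width $\eta$. So $\dot b_n$ and $\dot b_n^{-1}$ are bounded. Moreover $B\cap b_nB\neq\emptyset$, so the translation parts are bounded too. ∎

**Lemma 2.** *(a) $\sigma(\partial H_0)=0$.*

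*(b) For every $\varepsilon>0$ there is a $p>0$ such that $\pi(H^o)\le p$ implies $\pi(\partial H)\le\varepsilon\pi(H)$.*

*Proof.* (a) Suppose that $c:=\sigma(\partial H_0)>0$. By non-degeneracy, $c<1$. Take a frame, and let $V_n$ and $V$ have the laws of $v$ under $\mu_n|_{H_0}$ and $\sigma$. Choose $t_n\downarrow0$ so slowly that $P(V_n<t_n)\to c$. Given $V_n\ge t_n$, the variable $V_n-t_n$ then converges in law to $V$ conditioned on $V>0$.

By (3.2), applied to $a_n\{v\ge t_n\}$, positive multiples $c_n(V_n-t_n)$ converge in law to $V$ under the same conditioning. Pass to a subsequence along which $c_n$ converges in $[0,\infty]$. A limit of $0$ gives $V=0$. A limit of $\infty$ violates tightness. Any other limit gives $P(V=0)=0$. Each case is a contradiction.

(b) Suppose that $\pi(H_n^o)\to0$ and $\pi(\partial H_n)>\varepsilon\pi(H_n)$. If $\pi(H_n)\to0$ along a subsequence, this contradicts (3.2) and (a). Otherwise, $\pi(\partial H_n)$ is bounded away from zero, so a subsequence of $(H_n)$ converges to a halfspace $H$. By semicontinuity, $\pi(\partial H)>0=\pi(H^o)$. This contradicts (3.1). ∎

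**Lemma 3.** *For every $\delta>0$ there is a neighbourhood of $H_0$ such that $\limsup_n\mu_n(J\triangle H_0)\le\delta$ for every halfspace $J$ in it and every frame.*

*Proof.* By a diagonal argument, it suffices to show that $\mu_n(J_n\triangle H_0)\to0$ for every frame and every sequence $J_n\to H_0$. Tightness and Lemma 2(a) give $\mu_n(H_0\setminus J_n)\to0$. So suppose that $\mu_n(J_n)\ge1+\delta$ along a subsequence, with $0<\delta<\eta/2$.

Join $H_0$ to $J_n$ by a straight path in a chart of the manifold of halfspaces. Let $J_n'$ be the first halfspace on this path with $\mu_n$-mass at least $1+\delta$. It exists by upper semicontinuity. By lower semicontinuity, its interior has mass at most $1+\delta$. Lemma 2(b) then gives $\mu_n(J_n')\to1+\delta$. Also $J_n'\to H_0$, so $\mu_n(H_0\setminus J_n')\to0$.

Put $b_n:=a_n^{-1}a_{a_nJ_n'}$. By (3.2),
$$
\mu_n|_{J_n'}\big/\mu_n(J_n')=b_n\sigma_n'\qquad\text{with }\sigma_n'\to\sigma .
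$$
The total variation distance of this measure from $\mu_n|_{H_0}$ tends to $\delta/(1+\delta)$. By Lemma 1, $b_n\to b$ along a subsequence, and $bH_0=H_0$.

Then $b_n\sigma_n'\to b\sigma$, and $b\sigma$ gives no mass to the closed set $\{v\le0\}$. But $b_n\sigma_n'\{v<0\}\to\delta/(1+\delta)>0$, a contradiction. ∎

**Lemma 4.** *The group $G$ is closed in $\mathbb A$, the homomorphism $\chi$ is smooth, and $g\mapsto gH_0$ is a submersion on $G$.*

*Proof.* *(i) Local symmetries.* Take a frame and a halfspace $J$ close to $H_0$. The total variation distance between $\mu_n|_{H_0}$ and $\mu_n|_J/\mu_n(J)$ is at most $\mu_n(J\triangle H_0)$. By Lemmas 3 and 1, along a subsequence, $a_n^{-1}a_{a_nJ}\to b$ and $\mu_n(J)\to c>0$. Along this subsequence,
$$
bH_0=J,\qquad (a_nb)\text{ is a frame},\qquad c\,b\sigma=\sigma\ \text{ on }H_0^o\cap J^o. \tag{7.13}
$$
These properties persist when $b$ is multiplied on the right by an element of $K$.

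By Lemma 3, $\|b\sigma-\sigma\|\to0$ as $J\to H_0$, uniformly over frames. By Lemma 1, $b$ therefore approaches $K$. We may thus choose $b$ so that it tends to the identity as $J\to H_0$, again uniformly.

*(ii) A Lie algebra.* Here we adapt Cartan's proof of the closed subgroup theorem. Let $\mathfrak g$ consist of the affine vector fields $\xi$ for which there is a $\kappa\in\mathbb R$ with
$$
\int(\xi\phi+\kappa\phi)\,d\sigma=0\qquad\text{for all }\phi\in C_c^\infty(H_0^o).
$$
Applying this identity twice shows that $\mathfrak g$ is closed under commutators. Differentiating along the flow shows that for $\xi\in\mathfrak g$,
$$
\int\phi\circ\exp\xi\,d\sigma=e^{-\kappa}\int\phi\,d\sigma, \tag{7.14}
$$
provided that $\exp(-s\xi)$ keeps the support of $\phi$ in $H_0^o$ for $0\le s\le1$.

Call a sequence $b_i$ tending to the identity *almost symmetric* if there are $c_i>0$ such that, on each compact subset of $H_0^o$, $c_ib_i\sigma=\sigma$ for all large $i$. Products of such sequences are almost symmetric. By (7.14), so is $(\exp\xi_i)$ if $\xi_i\to0$ in $\mathfrak g$.

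Conversely, every almost symmetric sequence is eventually of this form. To see this, fix a linear complement $\mathfrak n$ of $\mathfrak g$ in the Lie algebra of $\mathbb A$. Write $b_i=\exp\xi_i\exp\zeta_i$, with $\xi_i\in\mathfrak g$ and $\zeta_i\in\mathfrak n$ tending to zero. Then $(\exp\zeta_i)$ is almost symmetric, with constants $c_i'$ say. For each test function $\phi$ and large $i$,
$$
\int(\phi\circ\exp\zeta_i-\phi)\,d\sigma=(1/c_i'-1)\int\phi\,d\sigma .
$$
Suppose that $\zeta_i\ne0$ infinitely often. Pass to a subsequence with $\zeta_i/|\zeta_i|\to\zeta\in\mathfrak n\setminus\{0\}$, and divide by $|\zeta_i|$. The left-hand side tends to $\int\zeta\phi\,d\sigma$. One test function with nonzero integral shows that $(1/c_i'-1)/|\zeta_i|$ converges. Hence $\zeta\in\mathfrak g$, a contradiction.

It follows that, for $J$ close enough to $H_0$, the map $b$ in (7.13) can be taken as $\exp\xi'$ with $\xi'\in\mathfrak g$ arbitrarily small, uniformly over frames. In particular, the image of $H_0$ under any small ball of $\exp\mathfrak g$ is a neighbourhood of $H_0$.

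*(iii) Admissibility.* Let $\xi\in\mathfrak g$ be small and put $J:=\exp(\xi)H_0$. Every subsequence of a frame has a further subsequence along which (7.13) holds with $b=\exp\xi'$, for a small $\xi'\in\mathfrak g$. Since $\mathfrak g$ is a Lie algebra, $\exp(-\xi)\,b=\exp\zeta$ for a small $\zeta\in\mathfrak g$.

The map $\exp\zeta$ preserves $H_0$. The stabiliser of $H_0$ is a closed subgroup and $\zeta$ is small, so the whole flow of $\zeta$ preserves $H_0$. Then (7.14) holds for $\zeta$ and all test functions. As $\sigma(H_0^o)=1$, it gives $\exp\zeta\in K$.

So $(a_n\exp\xi)$ is a frame along the subsequence. The limit $c$ is determined by the relation $c\,\exp(\xi)\sigma=\sigma$ on $H_0^o\cap J^o$. It therefore depends neither on the subsequence nor on the frame. Hence $\exp\xi$ is admissible. The same holds for $-\xi$, so $\exp\xi\in G$.

*(iv) Conclusion.* By the definition of $G$, the stabiliser of $H_0$ in $G$ is $K$. Let $C\subset G$ be the exponential of a small closed ball in $\mathfrak g$. If $g_j\in G$ converge in $\mathbb A$, then for a fixed large $i$ and all $j\ge i$, we have $g_i^{-1}g_jH_0\in CH_0$. So $g_j$ lies in the compact subset $g_iCK$ of $G$. Thus $G$ is closed, and hence a Lie group.

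The orbit map has constant rank and its image has interior points, so it is a submersion. By Lemma 3, $\chi$ is continuous at the identity. It is therefore smooth. ∎

The next lemma is the standard cone argument from hyperbolic dynamics.

**Lemma 5.** *If the matrix $A$ has spectral radius greater than one, then it has a neighbourhood $\mathcal V$ such that $\|A_1\cdots A_i\|\to\infty$ for every sequence $(A_j)$ in $\mathcal V$.*

*Proof.* Write $x=x_1+x_2$ according to the generalised eigenspaces of $A^\top$ with eigenvalues of modulus $>1$ and $\le1$, respectively. There are norms on these subspaces, and numbers $r_1>r_2>1$, such that $|A^\top x_1|\ge r_1|x_1|$ and $|A^\top x_2|\le r_2|x_2|$. Use the norm $\max(|x_1|,|x_2|)$.

Let $\|B-A^\top\|\le\varepsilon<(r_1-r_2)/2$ and $|x_2|\le|x_1|$. Then
$$
|(Bx)_1|\ge(r_1-\varepsilon)|x_1|\ge(r_2+\varepsilon)|x_1|\ge|(Bx)_2| .
$$
So the cone $\{|x_2|\le|x_1|\}$ is preserved, and its vectors are expanded by a factor at least $r_1-\varepsilon>1$. Apply this to $A_i^\top\cdots A_1^\top$. ∎

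The last lemma is known (Conze and Guivarc'h 1974); we include its short proof.

**Lemma 6.** *Let a group act linearly on a finite-dimensional real vector space, with all eigenvalues of modulus one. If the action is irreducible, it preserves an inner product. In general, the orbit of a nonzero vector is bounded away from zero.*

*Proof.* In the irreducible case, the linear span of the group is a semisimple algebra, on which the form $(A,B)\mapsto\operatorname{tr}(AB)$ is non-degenerate. Choose a basis $g_1,\ldots,g_r$ of this algebra from the group. The numbers $\operatorname{tr}(gg_i)$ are bounded by the dimension of the space. So the group is bounded, and it preserves an inner product.

In general, take a composition series, and its smallest member containing the given vector. In the corresponding irreducible quotient, the image of the vector is nonzero and its orbit has constant norm. ∎

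## References

Balkema, A.A., de Haan, L. (1974). Residual life time at great age. *Ann. Probab.* 2, 792–804.

Balkema, G., Embrechts, P. (2007). *High Risk Scenarios and Extremes: A Geometric Approach.* European Mathematical Society, Zürich.

Calabi, E. (1958). Improper affine hyperspheres of convex type and a generalization of a theorem by K. Jörgens. *Michigan Math. J.* 5, 105–126.

Conze, J.-P., Guivarc'h, Y. (1974). Remarques sur la distalité dans les espaces vectoriels. *C. R. Acad. Sci. Paris Sér. A* 278, 1083–1086.

de Haan, L., Ferreira, A. (2006). *Extreme Value Theory: An Introduction.* Springer, New York.

de Valk, C. (2016a). Approximation of high quantiles from intermediate quantiles. *Extremes* 19, 661–686.

de Valk, C. (2016b). Approximation and estimation of very small probabilities of multivariate extreme events. *Extremes* 19, 687–717.

Eddy, W.F., Gale, J.D. (1981). The convex hull of a spherically symmetric sample. *Adv. Appl. Probab.* 13, 751–763.

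Heffernan, J.E., Tawn, J.A. (2004). A conditional approach for multivariate extreme values. *J. R. Stat. Soc. B* 66, 497–546.

Jörgens, K. (1954). Über die Lösungen der Differentialgleichung $rt-s^2=1$. *Math. Ann.* 127, 130–134.

Koshevoy, G., Mosler, K. (1997). Zonoid trimming for multivariate distributions. *Ann. Statist.* 25, 1998–2017.

Ledford, A.W., Tawn, J.A. (1996). Statistics for near independence in multivariate extreme values. *Biometrika* 83, 169–187.

Nolde, N., Wadsworth, J.L. (2022). Linking representations for multivariate extremes via a limit set. *Adv. Appl. Probab.* 54, 688–717.

Papastathopoulos, I., Wadsworth, J.L. (2026). Geometric extremal graphical models and coefficients of extremal dependence on block graphs. arXiv:2601.00239.

Pickands, J. (1975). Statistical inference using extreme order statistics. *Ann. Statist.* 3, 119–131.

Pogorelov, A.V. (1972). On the improper convex affine hyperspheres. *Geom. Dedicata* 1, 33–46.

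Wadsworth, J.L., Campbell, R. (2024). Statistical inference for multivariate extremes via a geometric approach. *J. R. Stat. Soc. B* 86, 1243–1265.
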